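\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Infinite Multiplicity of $L^2$-Eigenvalues\\ for Anti-de Sitter 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma\subset\mathrm{PSL}(2,\mathbb R)^2$ be any discrete group acting properly discontinuously on $\mathrm{AdS}^3$. We determine the multiplicity of $\lambda_m=4m(m-1)$ as an $L^2$-eigenvalue of the Laplacian of $\Gamma\bs\mathrm{AdS}^3$ for every $m\ge1$. It is infinite if a Fuchsian group attached to $\Gamma$ has a nonzero square-integrable holomorphic form of weight $2m$; otherwise every eigenfunction is constant. In particular it is infinite for all $m\ge44$, and $44$ is optimal. The same range works for stable eigenvalues of compact anti-de Sitter $3$-manifolds. We also prove that the Laplacian is always essentially self-adjoint and has no positive spectrum other than the $\lambda_m$.
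\end{abstract}

\section{Introduction}

The anti-de Sitter space $X=\mathrm{AdS}^3$ is the group $G_0=\mathrm{PSL}(2,\mathbb R)$ with its bi-invariant Lorentzian metric of curvature $-1$. The identity component of its isometry group is $G=G_0\times G_0$, acting by $(a,b)x=axb^{-1}$. Let $\Gamma\subset G$ be a discrete subgroup acting properly discontinuously on $X$. We do not require the action to be free, so $\Gamma\bs X$ may be an orbifold. Its Laplacian $\square$ is a wave operator. Hence the eigenspaces
\[
L^2_\lambda(\Gamma\bs X)=\{f\in L^2(\Gamma\bs X)\mid \square f=\lambda f\text{ weakly}\}
\]
can be infinite-dimensional even if $\Gamma\bs X$ is compact. We write $\N_{\Gamma\bs X}(\lambda)$ for their dimensions, and put $\lambda_s=4s(s-1)$. The $L^2$-eigenvalues of $X$ itself are the $\lambda_m$ with $m=1,2,\ldots$.

Kassel--Kobayashi \cite{KK16} introduced generalized Poincar\'e series and proved that $\N_{\Gamma\bs X}(\lambda_m)\ge1$ for $m>m_0(\Gamma)$ when $\Gamma$ is \emph{sharp}. This covers all finitely generated $\Gamma$ \cite{GK17}. Kannaka \cite{Kan21} proved that $\N_{\Gamma\bs X}(\lambda_m)\to\infty$, with a lower bound of order $\log m$, when the orbits of $\Gamma$ grow at most exponentially. He also constructed groups with arbitrarily fast orbit growth \cite{Kan19}, to which these results do not apply. Infinite multiplicity has been obtained for \emph{standard} groups, those contained in a reductive subgroup acting properly on $X$. For large $m$ it is due to Kassel--Kobayashi (see \cite[Remark~1.2]{Kan21}), and Mehdi--Olbrich \cite{MO26} treat the whole range for torsion-free cocompact standard groups. To our knowledge, it was not known for any Zariski-dense cocompact $\Gamma$.

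Consider the intersections of $\Gamma$ with the two factors of $G$. At least one is finite (Fact~\ref{proper}). Let $\Lambda\subset G_0$ be the other one, or either one if both are finite. It is a Fuchsian group. Let $S_{2m}(\Lambda)$ be the space of $\Lambda$-invariant holomorphic differentials $F(z)\,dz^m$ on the hyperbolic plane that are square-integrable modulo $\Lambda$. We prove:

\begin{Theorem}\label{main}
Let $\Gamma\subset G$ be any discrete subgroup acting properly discontinuously on $X$, and let $m\ge1$ be an integer.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $S_{2m}(\Lambda)\ne0$, then $\N_{\Gamma\bs X}(\lambda_m)=\infty$.
\item[$(2)$] If $S_{2m}(\Lambda)=0$, then every element of $L^2_{\lambda_m}(\Gamma\bs X)$ is constant. Thus $\N_{\Gamma\bs X}(\lambda_m)=0$, except that it is $1$ when $m=1$ and $\Gamma\bs X$ has finite volume.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{range}
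We have $\N_{\Gamma\bs X}(\lambda_m)=\infty$ in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $m\ge44$;
\item[$(2)$] $m\ge2$ and $\Gamma$ is torsion-free, unless $m=2$ and $\Gamma$ is the group of the thrice-punctured sphere, acting through one factor;
\item[$(3)$] $m\ge1$ and $\Gamma$ is torsion-free and cocompact.
\end{enumerate}
The multiplicity is $0$ in the exceptional case of $(2)$. It is also $0$ for $m=43$ on the compact manifold $G_0/\Lambda$, where $\Lambda$ is the $(2,3,7)$ triangle group.
\end{Corollary}

\begin{Remark}
The alternative in Theorem~\ref{main} is explicit. For $m\ge2$, case (2) occurs only if $\Lambda$ is a lattice, and is then decided by the Riemann--Roch formula \eqref{RR}. For $m=1$, it occurs exactly when the Riemann surface of $\Lambda$ is the sphere minus a closed polar set (Fact~\ref{surfaces}).
\end{Remark}

Kassel--Kobayashi \cite[Chapter~1]{KK19} proved that $\square$ is essentially self-adjoint on standard quotients, and raised the question of self-adjointness in general; see also \cite{MO26}. We need the answer for $\mathrm{AdS}^3$ in order to treat $m=1$. It also shows that Theorem~\ref{main} accounts for the whole positive spectrum.

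\begin{Theorem}\label{esa}
For $\Gamma$ as in Theorem~$\ref{main}$, the operator $\square$ is essentially self-adjoint on $C_c^\infty(\Gamma\bs X)$. The spectrum of its closure is contained in $(-\infty,0]\cup\{\lambda_m\mid m=2,3,\ldots\}$.
\end{Theorem}

We turn to deformations. By \cite{Kl96,KR85}, a compact anti-de Sitter $3$-manifold has the form $M=\Gamma\bs X_n$, where $X_n$ is the $n$-fold cover of $X$ and $\Gamma\subset\operatorname{Isom}(X_n)$. Take $n$ minimal. Following \cite[Definition~1.3]{Kan21}, the \emph{stable multiplicity} of $\lambda$ is
\[
\widetilde{\N}_M(\lambda)=\sup_W\min_{\varphi\in W}\N_{\varphi(\Gamma)\bs X_n}(\lambda).
\]
Here $W$ runs over the neighborhoods of the inclusion in $\operatorname{Hom}(\Gamma,\operatorname{Isom}(X_n))$ that consist of injective homomorphisms defining properly discontinuous actions. Such neighborhoods exist \cite{Kl96,Kob98}. Kannaka \cite{Kan21} proved that $\widetilde{\N}_M(\lambda_m)\to\infty$ and left open whether these numbers are finite.

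\begin{Theorem}\label{stable}
For every compact anti-de Sitter $3$-manifold $M$ and every $m\ge44$, we have $\widetilde{\N}_M(\lambda_m)=\infty$. If $M=\Gamma\bs X$ with $\Gamma\subset G$ torsion-free, this holds for every $m\ge1$.
\end{Theorem}

The article is organized as follows. In Section~\ref{prelim} we replace the pointwise orbit counting of \cite{KK16,Kan21} by an $L^2$-estimate that holds for every proper action. Section~\ref{sec-esa} deduces Theorem~\ref{esa} from it. In Section~\ref{sec-main} we prove Theorem~\ref{main}. We use the same spherical functions $\psi_{m,k}$ as \cite{Kan21}, but fix $m$ and let $k\to\infty$, comparing their Poincar\'e series with the Bergman kernel of a flat Hilbert bundle. For $m=1$ these functions are not integrable, and we regularize the series by Hecke's method \cite{He27}. Section~\ref{sec-last} proves Corollary~\ref{range} and Theorem~\ref{stable}.

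\section{Preliminaries about the anti-de Sitter space}\label{prelim}

\subsection{Coordinates and spherical functions}

We realize $G_0$ as the M\"obius group of the unit disc $\D$, with identity $E$ and rotation subgroup $K=\{r_\theta\}$. Let $d$ be the hyperbolic distance and $\mu$ the normalized arc length on $S^1=\partial\D$. Put
\[
\|x\|=d(0,x0),\qquad \tau(x)=|x'(0)|=1-|x0|^2=\cosh^{-2}t,\qquad t=\|x\|/2.
\]
Then $\int_X\tau^s=C/(s-1)$ for $s>1$, and
\begin{equation}\label{deriv}
(x^{-1})'(0)=\overline{x'(0)},\qquad |x'(\zeta)|=\tau(x)\big|1-\overline{x^{-1}0}\,\zeta\big|^{-2}.
\end{equation}
A function $u$ has \emph{type} $(p,q)$ if $u(r_\alpha xr_\beta)=\e^{i(p\alpha+q\beta)}u(x)$; we call $q$ its right type. On such functions $\square$ acts by the radial operator
\begin{equation}\label{radial}
\partial_t^2+2\coth(2t)\,\partial_t-\frac{(p-q)^2}{\sinh^2t}+\frac{(p+q)^2}{\cosh^2t}.
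\end{equation}
On functions of right type $q$, the operator $\square$ agrees with an elliptic operator. Moreover, $\square-\lambda_q$ factors there through the left-invariant lowering operator, which maps right type $q$ to right type $q-1$.

For integers $m,k\ge0$ and real $s$, set
\[
\psi^s_{m,k}(x)=(x0)^k\,x'(0)^m\,\tau(x)^{s-m},\qquad \psi_{m,k}=\psi_{m,k}^m.
\]
This function has type $(m+k,m)$, and $|\psi^s_{m,k}|\le\tau^s$. Applying \eqref{radial} to $\tanh^kt\cosh^{-2s}t$ gives
\begin{equation}\label{rec}
(\lambda_s-\square)\psi^s_{m,k}=4(s-m)(s+m+k)\,\psi^{s+1}_{m,k}.
\end{equation}
Up to an isometry and complex conjugation, the $\psi_{m,k}$ are the spherical functions of \cite{Kan21}.

\subsection{Proper actions and Riemann surfaces}

Throughout, $a$ and $b$ denote the two components of $\gamma=(a,b)\in\Gamma$.

\begin{Fact}[\cite{Ben96,Kob96} and {\cite[Theorem~1.1]{Ka08}}]\label{proper}
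After possibly switching the factors of $G$, we have $\|b\|-\|a\|\to+\infty$ as $\gamma$ leaves the finite subsets of $\Gamma$.
\end{Fact}

The switch is induced by the isometry $x\mapsto x^{-1}$, and we make it once and for all. Then $\tau(b)\le C\tau(a)$, and $\Gamma$ acts properly discontinuously on $\D$ through $b$, with finite kernel. We normalize integrals by $\int_{\Gamma\bs\D}\sum_\gamma\phi(bz)=\int_\D\phi$. We may take
\[
\Lambda=\{b\mid (E,b)\in\Gamma\},\qquad\text{and we put}\qquad \Delta=\{a\mid (a,b)\in\Gamma\}\cong\Gamma/\Lambda,\qquad R=\Lambda\bs\D.
\]
The group $\Delta\subset G_0$ need not be discrete. It acts properly discontinuously on the Riemann surface $R$, with finite kernel and with quotient $\Gamma\bs\D$. The space $S_2(\Lambda)$ consists of the $L^2$ holomorphic $1$-forms on $R$.

A Riemann surface is called \emph{parabolic} if it has no Green function; this includes compact surfaces. We use the following classical results.

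\begin{Fact}[see \cite{AS60,Car67}, and \cite{Ma68} for (3)]\label{surfaces}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The surface $\Gamma\bs\D$ is parabolic if and only if $\sum_\gamma\tau(b)=\infty$. On a parabolic surface, nonnegative harmonic functions are constant. Finite branched covers of parabolic surfaces are parabolic. A domain in a compact surface is parabolic if and only if its complement is polar.
\item[$(2)$] Closed polar sets are removable for square-integrable holomorphic functions. A Riemann surface has no nonzero $L^2$ holomorphic $1$-form if and only if it is the complement of a closed polar set in $\widehat\C$.
\item[$(3)$] A planar Riemann surface is isomorphic to a domain in $\widehat\C$ all of whose conformal automorphisms are M\"obius transformations.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{elem}
Suppose that $R$ is planar, and realize it in $\widehat\C$ as in Fact~$\ref{surfaces}(3)$. If $\Delta$ is solvable or $\widehat\C\setminus R$ is polar, then, in a suitable coordinate, a finite-index subgroup $\Delta'\subset\Delta$ acts in one of three ways: trivially on $\Omega=\widehat\C$, by translations on $\Omega=\C$, or by dilations on $\Omega=\C^*$. Moreover $R\subset\Omega$, and $\Omega/\Delta'$ is a sphere, a flat cylinder $\C^*$, or a torus.
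\end{Lemma}

\begin{proof}
The image of $\Delta$ is a Kleinian group whose limit set misses $R$. A non-elementary Kleinian group contains a Schottky group of rank two, so it is not solvable and its limit set is not polar. Hence the image is elementary, and the classification of elementary groups applies.
\end{proof}

The next lemma is classical; we include a proof.

\begin{Lemma}\label{infvol}
If $m\ge2$ and $\Lambda$ has infinite covolume, then $S_{2m}(\Lambda)\ne0$.
\end{Lemma}

\begin{proof}
Let $R^\circ$ be $R$ minus the branch points, let $\omega$ be its hyperbolic area form, and fix $q\in R^\circ$. There is a function $\phi$, bounded above and smooth except for a singularity $\log|z-q|^2$, such that $i\partial\bar\partial\phi\ge-\omega/2$. Indeed, if $R$ has a Green function, take $-2$ times it. Otherwise, since the area is infinite, we can choose a smooth compactly supported form $0\le\eta\le\omega/2$ on $R^\circ\setminus\{q\}$ of mass $2\pi$. Take the solution of $i\partial\bar\partial\phi=2\pi\delta_q-\eta$ that is bounded near infinity.

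The $(m-1)$-th power of the canonical bundle, with the hyperbolic metric times $\e^{-\phi}$, has curvature at least $\omega/2$. Let $v$ be a smooth compactly supported $m$-differential that is holomorphic and nonzero near $q$. H\"ormander's estimate on the Stein surface $R^\circ$ (see \cite{De82}) solves $\bar\partial u=\bar\partial v$ with $\int|u|^2\e^{-\phi}\omega<\infty$. Then $u(q)=0$, so $v-u$ is holomorphic, nonzero and square-integrable. Its lift to $\D$ extends across the elliptic points.
\end{proof}

\subsection{Convergence of generalized Poincar\'e series}

Write $P\phi(x)=\sum_{\gamma\in\Gamma}\phi(\gamma x)$. Then $C_c^\infty(\Gamma\bs X)=PC_c^\infty(X)$.

\begin{Proposition}\label{L2}
We have $P\tau^s\in L^2(\Gamma\bs X)$ for every $s>1$. Moreover,
\begin{equation}\label{count}
\sum_{\gamma\in\Gamma}\tau(b)^s\tau(a)^{1-s}\le\frac{C_\Gamma}{s-1}\qquad(1<s\le2).
\end{equation}
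\end{Proposition}

\begin{proof}
For a bi-$K$-invariant function $\phi\ge0$, put $I(\phi)=\sum_\gamma\int_K\phi(arb^{-1})\,dr$. We claim that for two such functions
\begin{equation}\label{gelfand}
\ip{P\phi}{P\phi'}=I(\phi*\phi').
\end{equation}
Let $\nu_g$ be the bi-$K$-invariant probability measure on $KgK$. Bi-$K$-invariant measures commute under convolution, and $\phi(x^{-1})=\phi(x)$. Therefore
\[
\int_X\phi(x)\phi'(axb^{-1})\,dx=\ip{\nu_a*\phi*\nu_{b^{-1}}}{\phi'}=\ip{\nu_a*\nu_{b^{-1}}}{\phi*\phi'}=\int_K(\phi*\phi')(arb^{-1})\,dr.
\]
Summing over $\gamma$ proves \eqref{gelfand}.

Let $\beta$ be the indicator function of the compact set $\{\|x\|\le1\}$. By proper discontinuity $P\beta$ is bounded, so $I(\beta*\phi)=\ip{P\beta}{P\phi}\le C\|\phi\|_{L^1}$. We may assume $s\le2$. Both $\phi=\tau^s$ and $\phi=\tau^s*\tau^s$ satisfy $\phi(yx)\ge\e^{-2}\phi(x)$ for $\|y\|\le1$, and hence $\phi\le C\beta*\phi$. Thus
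\[
I(\tau^s)\le\frac{C}{s-1},\qquad \|P\tau^s\|^2=I(\tau^s*\tau^s)\le\frac{C}{(s-1)^2}.
\]
Finally,
\[
\int_K\tau(arb^{-1})^s\,dr=\tau(b)^s\int_{S^1}\big|a'(|b0|\zeta)\big|^s\,d\mu(\zeta).
\]
By \eqref{deriv} and $\tau(b)\le C\tau(a)$, the last integrand is at least $c\,\tau(a)^{-s}$ on an arc of length $\tau(a)$. This gives \eqref{count}.
\end{proof}

In particular $\sum_\gamma\tau(b)^s<\infty$ for $s>1$. Also $P\psi^s_{m,k}\in L^2(\Gamma\bs X)$ for $s>1$, and these series satisfy \eqref{rec} weakly. The series converge almost everywhere; we do not claim convergence at every point.

\section{Proof of Theorem~\ref{esa}}\label{sec-esa}

Let $A$ be the closure of $\square$ on $C_c^\infty(\Gamma\bs X)$. Let $u\in C_c^\infty(X)$ be of some type $(p,q)$. The corresponding functions $Pu$ span a dense subspace of $L^2(\Gamma\bs X)$.

By the Plancherel theorem for $G_0$, the spectrum of $\square$ on $L^2(X)$ is $(-\infty,-1]\cup\{\lambda_m\mid m\ge1\}$. So for $\operatorname{Re}s>1$ and $s\notin\mathbb Z$ we can define $v_s=(\lambda_s-\square)^{-1}u\in L^2(X)$. It has type $(p,q)$ and is therefore smooth. For large $t$ it is an $L^2$ eigenfunction of \eqref{radial}. In the variable $\e^{-2t}$, this equation has a regular singular point at $0$ with exponents $s$ and $1-s$, and only the exponent $s$ gives a square-integrable solution. Hence
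\begin{equation}\label{decay}
|v_s|+|\partial_tv_s|\le C\tau^{\operatorname{Re}s},
\end{equation}
locally uniformly in $s$.

Let $\chi_n=\chi(t-n)$, where $\chi$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. By \eqref{decay}, Proposition~\ref{L2} and dominated convergence,
\[
P(\chi_nv_s)\to Pv_s,\qquad \square P(\chi_nv_s)\to\lambda_sPv_s-Pu\qquad\text{in }L^2(\Gamma\bs X).
\]
So $Pv_s$ lies in the domain of $A$, and $(\lambda_s-A)Pv_s=Pu$. Thus $\lambda_s-A$ has dense range. Since $\lambda_s$ can be taken in either open half-plane, $A$ is self-adjoint.

Furthermore, $\|(\lambda-A)^{-1}Pu\|$ stays bounded as a non-real $\lambda$ approaches a compact subset of $(0,\infty)\setminus\{\lambda_m\}$. By Stone's formula, the spectral measure of $Pu$ vanishes on $(0,\infty)\setminus\{\lambda_m\}$. The theorem follows by density.\qed

\medskip
Let $\Pi$ be the orthogonal projection onto $L^2_0(\Gamma\bs X)=\ker A$. As the spectrum omits $(0,8)$, we have $\lambda_s(\lambda_s-A)^{-1}\to\Pi$ strongly as $s\downarrow1$. By \eqref{rec},
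\[
P\psi^s_{1,k}=\frac{s+1+k}{s}\,\lambda_s(\lambda_s-A)^{-1}P\psi^{s+1}_{1,k}.
\]
So for every $m\ge1$ we obtain elements $f_k\in L^2_{\lambda_m}(\Gamma\bs X)$ by setting
\begin{equation}\label{fk}
f_k=P\psi_{m,k}\quad(m\ge2),\qquad\qquad f_k=\lim_{s\downarrow1}P\psi^s_{1,k}=(k+2)\,\Pi P\psi^2_{1,k}\quad(m=1).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Fix $m\ge1$. Conjugating $\Gamma$ in $G$ changes neither the hypotheses nor the conclusions.

\subsection{Reduction to a Bergman kernel}

Let $\sigma$ be a unitary representation of $\Gamma$ on a Hilbert space $\mathcal H$. Let $\A_m(\sigma)$ be the Hilbert space of holomorphic maps $F\colon\D\to\mathcal H$ such that
\[
F(bz)b'(z)^m=\sigma(\gamma)F(z),\qquad\int_{\Gamma\bs\D}\|F(z)\|^2(1-|z|^2)^{2m}\,d\mathrm{vol}<\infty.
\]
For $v\in\mathcal H$, define $F_v\in\A_m(\sigma)$ by $\ip F{F_v}=\ip{F(0)}v$. The map $v\mapsto F_v$ is linear and bounded.

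\begin{Lemma}\label{bergman}
There is a constant $c_m>0$ such that
\[
B(v,v'):=\lim_{\eps\downarrow0}\sum_\gamma b'(0)^m\tau(b)^\eps\ip{\sigma(\gamma)^{-1}v}{v'}=c_m\ip{F_v}{F_{v'}}.
\]
\end{Lemma}

\begin{proof}
For $s>1$, put $\Theta_s(z)=\sum_\gamma(1-|bz|^2)^{s-m}b'(z)^m\sigma(\gamma)^{-1}v$. It is equivariant, and it is square-integrable by Proposition~\ref{L2} applied to the group $\{(E,b)\}$. Unfolding and the mean value property give $\ip F{\Theta_s}=c\ip{F(0)}v$ for $F\in\A_m(\sigma)$, where $c=c(m,s)>0$. So the projection of $\Theta_s$ to $\A_m(\sigma)$ is $cF_v$. If $m\ge2$, then $\Theta_m$ is holomorphic, and we evaluate it at $0$.

Let $m=1$. Under $F\mapsto F(x0)x'(0)$, the operator $\square$ corresponds to a negative multiple of the Hodge Laplacian on $\sigma$-valued $(1,0)$-forms. By completeness this operator is essentially self-adjoint, and its kernel is $\A_1(\sigma)$. By \eqref{rec},
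\[
\Theta_s=\frac{s+1}{s}\lambda_s(\lambda_s-\square)^{-1}\Theta_{s+1}.
\]
As $s\downarrow1$, it follows that $\Theta_s\to2c(1,2)F_v$ and $\square\Theta_s\to0$ in $L^2$. By elliptic estimates the convergence is locally uniform, and we evaluate at $0$.
\end{proof}

Let $\pi$ be the discrete series representation of $G_0$ on the square-integrable holomorphic $m$-differentials on $\D$. It has an orthonormal basis of $K$-eigenvectors $e_k=z^k\,dz^m/N_k$, $k\ge0$. For $m=1$, the number $N_k^2$ is proportional to $1/(k+1)$. From now on, $\sigma(\gamma)$ is the complex conjugate of $\pi(a)$, and $B$ is the corresponding form. Thus
\begin{equation}\label{coef}
\ip{\sigma(\gamma)^{-1}e_k}{e_l}=\frac{N_l}{N_k}\,\overline{c_{kl}(a)},\qquad c_{kl}(a)=\int_{S^1}(a\zeta)^ka'(\zeta)^m\zeta^{-l}\,d\mu(\zeta).
\end{equation}
Choose $u_l\in C_c^\infty(X)$ of type $(m+l,m)$ with $\int_X\psi_{m,l}\overline{u_l}=1$. Define $M(k,l)$ and $\delta(k,l)$ by
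\[
M(k,l)=\frac{N_l}{N_k}\ip{f_k}{Pu_l}=\overline{B(e_k,e_l)}+\delta(k,l).
\]

\begin{Proposition}\label{lower}
If $S_{2m}(\Lambda)\ne0$, then, after conjugating $\Gamma$ by an element of $\{E\}\times G_0$, we have $\limsup_{k\to\infty}B(e_k,e_k)>0$.
\end{Proposition}

\begin{Proposition}\label{error}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $m\ge2$, then $\delta(k,l)=0$.
\item[$(2)$] If $m=1$ and $\Delta$ is either unbounded or contained in $K$, then $|\delta(k,l)|\le C_\Gamma/\sqrt{(k+1)(l+1)}$.
\item[$(3)$] If $m=1$ and $R$ is parabolic, then $\delta(k,l)=0$.
\end{enumerate}
\end{Proposition}

We first deduce the theorem, and then prove the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Conjugate the first factor so that $\Delta$ is unbounded or contained in $K$. Then conjugate the second factor as in Proposition~\ref{lower}. By Proposition~\ref{error}, there is $c>0$ such that $|M(k,k)|\ge c$ for infinitely many $k$. Since $B$ is a bounded form and $e_k\to0$ weakly, both $M(k,l)$ and $M(l,k)$ tend to $0$ as $k\to\infty$ with $l$ fixed. We can therefore choose $k_1<k_2<\cdots$ such that
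\[
|M(k_i,k_i)|\ge c,\qquad |M(k_i,k_j)|\le2^{-i-j}c\quad(i\ne j).
\]
Every finite principal submatrix of $(M(k_i,k_j))$ is strictly diagonally dominant, hence invertible. So the $f_{k_i}$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $m\ge2$. By Lemma~\ref{infvol}, $\Lambda$ is a lattice, so $\{E\}\times\Lambda$ has finite index in $\Gamma$. Hence $L^2_{\lambda_m}(\Gamma\bs X)$ embeds in $L^2_{\lambda_m}(G_0/\Lambda)$. The only irreducible unitary representations of $G_0$ with Casimir eigenvalue $\lambda_m$ are $\pi$ and $\bar\pi$. Each occurs in $L^2(G_0/\Lambda)$ with multiplicity $\dim S_{2m}(\Lambda)=0$ \cite{GGP69}.

Let $m=1$. By Fact~\ref{surfaces}, $R$ is the sphere minus a polar set, and is parabolic. We claim that $\A_1(\sigma)=0$. If $\Delta$ is finite, the components of any $F\in\A_1(\sigma)$ lie in $S_2(\Lambda)=0$.

If $\Delta$ is infinite, apply Lemma~\ref{elem}. In the coordinate $w$ of $\Omega$, write the form $F\,dz$ as $V\,dw$ in the case of translations and as $V\,dw/w$ in the case of dilations. The map $V$ is $\Delta'$-equivariant, and it extends holomorphically to $\Omega$ by Fact~\ref{surfaces}(2). So $\|V\|^2$ is an integrable subharmonic function on a flat torus or cylinder, and is therefore constant. Its Laplacian is a positive multiple of $\|V'\|^2$, so $V$ is a constant vector fixed by $\Delta'$. But an infinite subgroup of $G_0$ fixes no nonzero vector of $\pi$. Indeed, the matrix coefficients of $\pi$ vanish at infinity, an infinite bounded subgroup is dense in a conjugate of $K$, and $\pi$ has no $K$-fixed vector. This proves the claim.

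Thus $B=0$, and Proposition~\ref{error}(3) gives $\ip{f_0}{Pu_0}=0$.

Let $f\in L^2_0(\Gamma\bs X)$, viewed as a function on $X$, and let $f^{(q)}$ be its component of right type $q$. This component is smooth. The component of type $(1,1)$ is a solution of the radial equation that is regular at $t=0$, so it equals $f^{(1)}(E)\psi_{1,0}$. Hence
\[
\ip f{Pu_0}=f^{(1)}(E),\qquad\ip f{P\psi^2_{1,0}}=c\,f^{(1)}(E),\qquad c=\int_X\tau^3>0.
\]
By \eqref{fk} this means $f_0=2c\,\Pi Pu_0$. So $2c\|\Pi Pu_0\|^2=\ip{f_0}{Pu_0}=0$, and $f^{(1)}(E)=0$ for every $f$.

Apply this conclusion to all conjugates of $\Gamma$, that is, to all functions $x\mapsto f(g_1xg_2)$. We find that $h^{(1)}\equiv0$ for every right translate $h$ of $f$. The same then holds for all left-invariant derivatives of $h$. So for $q\ge2$, the $(q-1)$-th power of the lowering operator kills $h^{(q)}$. The lowering operator is injective on solutions of $\square=0$ of right type $j\ge2$, because $\square-\lambda_j$ factors through it and $\lambda_j\ne0$. Hence $h^{(q)}=0$ for all $q\ge1$. Arguing with $\bar f$ gives the same for $q\le-1$.

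Thus $f$ is right-invariant under every conjugate of $K$. These subgroups generate $G_0$, so $f$ is constant.
\end{proof}

\subsection{Two counting estimates}

Let $\Xi(a)=\int_{S^1}|a'|^{1/2}\,d\mu\le1$ be the Harish-Chandra function.

\begin{Lemma}\label{green}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $\Delta$ is unbounded, then for every $T$ we have $\lim_{s\downarrow1}(s-1)\sum_{\|a\|\le T}\tau(b)^s=0$.
\item[$(2)$] If $\Delta$ preserves no probability measure on $S^1$, then $\sum_\gamma\tau(b)\Xi(a)<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varrho$ be a unitary representation of $\Gamma$, and $v$ a vector with $\ip{\varrho(\gamma)v}v\ge0$ for all $\gamma$. Consider the self-adjoint operator $\nabla^*\nabla$ on functions that satisfy $V(bz)=\varrho(\gamma)V(z)$ and are square-integrable on $\Gamma\bs\D$. Let $U$ be the hyperbolic disc of radius $1$ about $0$, and put
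\[
h(z)=\sum_\gamma1_U(bz)\varrho(\gamma)^{-1}v,\qquad V_s=\big(\nabla^*\nabla+s(s-1)\big)^{-1}h.
\]
The resolvent kernel on $\D$ is positive and is comparable to $\e^{-s\,d(z,z')}$ for $d(z,z')\ge1$, uniformly for $1<s\le2$. Summing it over $\Gamma$ gives
\begin{equation}\label{images}
\ip{V_s}h\ge c\sum_\gamma\tau(b)^s\ip{\varrho(\gamma)v}v.
\end{equation}

(1) Let $\Gamma$ act on $L^2(\D)$ through $a$, and let $v$ be the indicator function of the disc of radius $T+1$ about $0$. Then $\ip{\varrho(\gamma)v}v\ge c>0$ for $\|a\|\le T$. Since $\Delta$ is unbounded, $\varrho$ has no invariant vector, so $\nabla^*\nabla$ has no kernel. By the spectral theorem, $s(s-1)\ip{V_s}h\to0$. Now use \eqref{images}.

(2) Let $\Gamma$ act unitarily on $L^2(S^1)$ through $a$, and let $v=1$. Then $\ip{\varrho(\gamma)v}v=\Xi(a)$. If there were almost invariant unit vectors $w_n$, a weak limit of $|w_n|^2\mu$ would be an invariant probability measure. So there is a finite set $S\subset\Gamma$ such that $\|w\|\le C\sum_{\gamma\in S}\|\varrho(\gamma)w-w\|$ for all $w$.

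Take for $w$ the mean of $V_s$ over $U$. Then $\varrho(\gamma)w$ is its mean over $bU$. The Poincar\'e inequality on a disc containing $U$ and all $bU$ with $\gamma\in S$ gives $\|w\|\le C\|\nabla V_s\|$. Therefore
\[
\ip{V_s}h=\mathrm{vol}(U)\ip wv\le C\|\nabla V_s\|\le C\ip{V_s}h^{1/2}.
\]
So $\ip{V_s}h$ is bounded, and we let $s\downarrow1$ in \eqref{images}.
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}

If $a\ne E$, then $a\zeta\ne\zeta$ for all but at most two $\zeta\in S^1$. Summing a geometric series in \eqref{coef} and using dominated convergence, we get
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{k<n}\ip{\sigma(\gamma)^{-1}e_k}{e_k}=\begin{cases}1&\text{if }a=E,\\0&\text{if }a\ne E.\end{cases}
\end{equation}

\emph{Case 1: $\sum_\gamma\tau(b)^m\Xi(a)<\infty$.} This includes all $m\ge2$, and the condition is invariant under conjugation. Conjugate so that some element of $S_{2m}(\Lambda)$ is nonzero at $0$. For unit $K$-eigenvectors of a tempered representation, the matrix coefficients are bounded by $\Xi$ \cite[Theorem~2]{CHH88}. So the series for $B(e_k,e_k)$ converges absolutely at $\eps=0$, with a majorant independent of $k$. By \eqref{cesaro},
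\[
\frac1n\sum_{k<n}B(e_k,e_k)\longrightarrow\sum_{b\in\Lambda}b'(0)^m.
\]
The limit is positive by Lemma~\ref{bergman}, applied to the trivial representation of $\{E\}\times\Lambda$.

\emph{Case 2: $m=1$ and $R$ is not planar.} Take closed compactly supported real $1$-forms dual to two loops in $R$ that cross once. A complex linear combination $\alpha$ of them satisfies $i\int_R\alpha\wedge\bar\alpha=1$. Lift $\alpha$ to $\D$ and put
\[
\alpha_k=\sum_{\gamma\in\Lambda\bs\Gamma}b^*\alpha\otimes\sigma(\gamma)^{-1}e_k.
\]
These forms are closed, equivariant, compactly supported modulo $\Gamma$, and uniformly bounded in $L^2$. Let $Q(\beta)=\|\beta^{1,0}\|^2-\|\beta^{0,1}\|^2$ be the Hermitian intersection form. Unfolding gives
\[
Q(\alpha_k)=\sum_{\gamma\in\Lambda\bs\Gamma}\Big(i\int_Rb^*\alpha\wedge\bar\alpha\Big)\ip{\sigma(\gamma)^{-1}e_k}{e_k}.
\]
The sum runs over a finite set independent of $k$. So by \eqref{cesaro}, $Q(\alpha_k)\ge1/2$ for infinitely many $k$.

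By the Hodge decomposition, $\alpha_k$ differs from its harmonic projection by an $L^2$-limit of differentials of compactly supported sections. By Stokes' theorem, $Q$ takes the same value on both forms. Let $\omega_k\in\A_1(\sigma)$ be the $(1,0)$-part of the harmonic projection. Then $\|\omega_k\|\le C$, and for infinitely many $k$,
\[
\frac12\le\|\omega_k\|^2=\ip{\omega_k}{\alpha_k}=i\int_R\ip{\omega_k}{e_k}\wedge\bar\alpha.
\]
The scalar holomorphic forms $\ip{\omega_k}{e_k}$ are locally uniformly bounded on $\D$. So a subsequence converges locally uniformly to a nonzero form. Conjugate so that this form is nonzero at $0$. By Lemma~\ref{bergman} and the Cauchy--Schwarz inequality,
\[
B(e_k,e_k)\ge c_1\,|\ip{\omega_k(0)}{e_k}|^2/\|\omega_k\|^2,
\]
and this is bounded below along the subsequence.

\emph{There is no other case.} Suppose that $m=1$, that $R$ is planar, and that $\sum_\gamma\tau(b)\Xi(a)=\infty$. By Lemma~\ref{green}(2), $\Delta$ preserves a probability measure on $S^1$. It is therefore bounded or preserves a set of one or two boundary points, and so it is solvable. Also $\sum_\gamma\tau(b)=\infty$, so $\Gamma\bs\D$ is parabolic.

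In the notation of Lemma~\ref{elem}, the finite branched cover $R/\Delta'$ of $\Gamma\bs\D$ is then parabolic. Hence its complement in $\Omega/\Delta'$ is polar, and so is $\widehat\C\setminus R$. By Fact~\ref{surfaces}(2), $S_2(\Lambda)=0$, contrary to the hypothesis.\qed

\subsection{Proof of Proposition~\ref{error}}

Fix $k$ and $l$, and write $u=u_l$ and $z=b^{-1}0$. The integral $\int_X(x\zeta)^lx'(\zeta)^m\overline{u(x)}\,dx$ is holomorphic in $\zeta\in\overline\D$. It is rotation-invariant because $u$ has right type $m$. So it is identically $1$. By the chain rule,
\[
\psi_{m,k}(axb^{-1})=\overline{b'(0)}^{\,m}\,(axz)^k\,a'(xz)^m\,x'(z)^m.
\]
Averaging over left rotations of $x$ selects the $l$-th Taylor coefficient of $(a\zeta)^ka'(\zeta)^m$. Hence
\begin{equation}\label{exact}
\int_X\psi_{m,k}(axb^{-1})\overline{u(x)}\,dx=\overline{b'(0)}^{\,m}c_{kl}(a).
\end{equation}
Summing over $\gamma$ proves (1).

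From now on $m=1$ and $s=1+\eps$ with $0\le\eps\le1/2$. Constants $C$ may depend on $k$ and $l$, but $C_\Gamma$ does not.

\emph{Step 1: passing to the circle.} Put $\Phi_g(\zeta)=(g\zeta)^kg'(\zeta)|g'(\zeta)|^\eps$. Then
\[
\psi^s_{1,k}(axb^{-1})=\overline{b'(0)}\,\tau(b)^\eps\,\Phi_{ax}(z).
\]
Let $\xi$ be a point of $S^1$ nearest to $z$, and let $g=ax$ with $x\in\operatorname{supp}u$. We have $|z-\xi|\le\tau(b)\le C\tau(g)$. On $\overline\D$, both $|g'|$ and $|g''/g'|$ are at most $4/\tau(g)$. So $|g'|$ is comparable to $|g'(\xi)|$ on the segment $[z,\xi]$, and
\[
\tau(b)^{1+\eps}\,|\Phi_g(z)-\Phi_g(\xi)|\le C\,\tau(b)^2\,\tau(a)^{-1}\,|g'(\xi)|.
\]
Since $|u|$ is left $K$-invariant and $\int|a'|\,d\mu=1$, the integral $\int|(ax)'(\xi)||u(x)|\,dx$ is bounded independently of $\gamma$.

Averaging over left rotations as before gives $\int\Phi_{ax}(\xi)\overline{u(x)}\,dx=\kappa(\eps)c^\eps(a)$, where
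\[
c^\eps(a)=\int_{S^1}\Phi_a(\zeta)\zeta^{-l}\,d\mu(\zeta),\qquad\kappa(\eps)=\int_X(x\xi)^lx'(\xi)|x'(\xi)|^\eps\,\overline{u(x)}\,dx.
\]
The function $\kappa$ is continuous and independent of $\xi$, and $\kappa(0)=1$. Also $c^0=c_{kl}$. Altogether,
\[
\int_X\psi^s_{1,k}(axb^{-1})\overline{u(x)}\,dx=\kappa(\eps)\,\overline{b'(0)}\,\tau(b)^\eps c^\eps(a)+\mathcal E_\gamma(\eps),\qquad|\mathcal E_\gamma(\eps)|\le C\,\frac{\tau(b)^2}{\tau(a)}.
\]
Each $\mathcal E_\gamma$ is continuous, and $\mathcal E_\gamma(0)=0$ by \eqref{exact}. The majorant is summable by \eqref{count} with $s=2$. So $\sum_\gamma\mathcal E_\gamma(\eps)\to0$ as $\eps\downarrow0$.

Define $d_\eps(a)$ by $c^\eps(a)-c^0(a)=\eps\,\tau(a)^{-\eps}d_\eps(a)$. By \eqref{fk} and Lemma~\ref{bergman}, we obtain
\begin{equation}\label{delta}
\delta(k,l)=\sqrt{\frac{k+1}{l+1}}\ \lim_{\eps\downarrow0}\ \eps\sum_\gamma\overline{b'(0)}\,\tau(b)^\eps\,\tau(a)^{-\eps}\,d_\eps(a).
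\end{equation}

\emph{Step 2: the size of $d_\eps$.} On $S^1$ we have $a'(\zeta)=|a'(\zeta)|\,a\zeta/\zeta$. Substituting $\eta=a\zeta$ and writing $p=a0$, we get from \eqref{deriv}
\[
d_\eps(a)=\frac{1-\tau(a)^\eps}{\eps}\,c^0(a)+\int_{S^1}\eta^{k+1}(a^{-1}\eta)^{-l-1}\,\frac{|1-\bar p\eta|^{2\eps}-1}{\eps}\,d\mu(\eta).
\]
Cauchy's estimate on $|\zeta|=1/2$ gives $|c^0(a)|\le C\tau(a)$. So the first term is $O(\tau(a)\log(1/\tau(a)))$.

The quotient under the integral is bounded in $L^1(\mu)$. As $\eps\to0$ it tends to $\log|1-\bar p\eta|^2$ in $L^1(\mu)$, uniformly in $p$, and these logarithms are bounded in $L^2(\mu)$. As $\|a\|\to\infty$, the difference between $(a^{-1}\eta)^{-l-1}$ and a suitable unimodular constant tends to $0$ in $L^2(\mu)$. Finally,
\[
\int_{S^1}\eta^{k+1}\log|1-\bar p\eta|^2\,d\mu(\eta)=-\frac{p^{k+1}}{k+1}.
\]
It follows that
\begin{equation}\label{dbound}
\sup_{\eps,\,a}|d_\eps(a)|<\infty,\qquad\limsup_{\eps\to0,\ \|a\|\to\infty}|d_\eps(a)|\le\frac1{k+1}.
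\end{equation}

\emph{Step 3: proof of $(2)$.} If $\Delta\subset K$, then $c^\eps(a)=c^0(a)$, so $\delta(k,l)=0$. Let $\Delta$ be unbounded. By \eqref{dbound}, there is $T$ such that $|d_\eps(a)|\le2/(k+1)$ for $\|a\|>T$ and small $\eps$. By \eqref{count}, these terms contribute at most $2C_\Gamma/(k+1)$ to the limit in \eqref{delta}. By Lemma~\ref{green}(1), the terms with $\|a\|\le T$ contribute nothing. This proves (2).

\emph{Step 4: proof of $(3)$.} We show that the limit in \eqref{delta} vanishes for every uniformly bounded family of functions $d_\eps$ on $\Delta$. By linearity we may assume $d_\eps\ge0$. For $y,y'\in\D$, put
\[
U_\eps(y,y')=\eps\sum_\gamma\tau(a)^{-\eps}d_\eps(a)\cosh^{-2s}\!\big(d(y,by')/2\big).
\]
This function is nonnegative and $\Lambda$-invariant in $y$. On compact sets, each derivative of the last factor is $O(\tau(b)^s)$. So by \eqref{count}, the family $U_\eps$ is precompact in $C^\infty(\D\times\D)$.

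By \eqref{rec} with $m=k=0$, and since $\sum_\gamma\tau(b)^2<\infty$, the Laplacian of $U_\eps$ in $y$ is $O(\eps)$ locally uniformly. Every limit of $U_\eps$ as $\eps\to0$ is therefore, in the variable $y$, a nonnegative harmonic function on the parabolic surface $R$. So it does not depend on $y$. Hence $\partial_y\partial_{\bar y'}U_\eps(0,0)\to0$.

On the other hand,
\[
\cosh^{-2}\big(d(y,w)/2\big)=\frac{(1-|y|^2)(1-|w|^2)}{|1-\bar yw|^2},
\]
and differentiating gives
\[
\partial_y\partial_{\bar y'}\cosh^{-2s}\!\big(d(y,by')/2\big)\Big|_{y=y'=0}=-s^2\,\overline{b'(0)}\,\tau(b)^\eps+O\big(\tau(b)^{2+\eps}\big).
\]
The error terms contribute $O(\eps)$ in total. So the limit in \eqref{delta} is $0$.\qed

\section{Proofs of Corollary~\ref{range} and Theorem~\ref{stable}}\label{sec-last}

\begin{proof}[Proof of Corollary~\ref{range}]
Let $m\ge2$. By Theorem~\ref{main} and Lemma~\ref{infvol}, we may assume that $\Lambda$ is a lattice. Let it have genus $g$, have $n$ cusps, and have elliptic points of orders $\nu_i$. Put $\mathcal V=2g-2+n+\sum_i(1-1/\nu_i)$. Siegel's lower bound on the covolume says that $\mathcal V\ge1/42$. The Riemann--Roch formula \cite[Section~2.6]{Sh71} gives
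\begin{equation}\label{RR}
\dim S_{2m}(\Lambda)=(2m-1)(g-1)+(m-1)n+\sum_i\Big\lfloor m\Big(1-\frac1{\nu_i}\Big)\Big\rfloor.
\end{equation}
Since $\lfloor m(1-1/\nu)\rfloor\ge(m-1)(1-1/\nu)$, this dimension is at least $(m-1)\mathcal V+g-1$, which is positive for $m\ge44$. This proves (1). For the $(2,3,7)$ group and $m=43$, the dimension is $-85+21+28+36=0$.

If $\Gamma$ is torsion-free, then $\mathcal V$ is a positive integer. So the dimension is positive unless $m=2$, $g=0$ and $n=3$, in which case it is $0$. In that case the second projection embeds $\Gamma$ as a torsion-free lattice containing $\Lambda$. As $\Lambda$ has the least possible covolume among such lattices, $\Gamma=\{E\}\times\Lambda$. This proves (2).

In (3), $\Gamma$ is isomorphic to a torsion-free Fuchsian group, and it has cohomological dimension $2$ by cocompactness \cite[Corollary~5.5]{Kob89}. So $\Gamma\bs\D$ is a closed surface of genus at least $2$. By (2), only $m=1$ remains. If $S_2(\Lambda)$ were $0$, then Fact~\ref{surfaces}(2) and Lemma~\ref{elem} would embed a finite cover of $\Gamma\bs\D$ in a sphere, a cylinder or a torus. This is impossible.
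\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $m\ge44$, and let $\varphi$ lie in one of the neighborhoods $W$. Isometries of $X_n$ descend to $X$. The image $\Gamma'$ of $\varphi(\Gamma)$ in $\operatorname{Isom}(X)$ is infinite and acts properly discontinuously. Since $L^2$-eigenfunctions pull back along the finite cover $\varphi(\Gamma)\bs X_n\to\Gamma'\bs X$, it suffices to show that $\N_{\Gamma'\bs X}(\lambda_m)=\infty$.

The group $\operatorname{Isom}(X)$ has four components. It is generated by $G$, by $x\mapsto x^{-1}$, and by $x\mapsto\bar x$, where $\bar x(z)=\overline{x(\bar z)}$. Put $\Gamma_0=\Gamma'\cap G$. An element of $\Gamma'$ that switches the two factors would normalize $\Gamma_0$ and exchange $\|a\|$ and $\|b\|$ up to a bounded error. This contradicts Fact~\ref{proper}. So every $\gamma\in\Gamma'\setminus\Gamma_0$ has the form $x\mapsto a\bar xb^{-1}$.

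For such $\gamma$, the function $x\mapsto\psi_{m,k}(\gamma x)$ involves only right types $\le-m$, so it is orthogonal to $u_l$. Hence the Poincar\'e series of $\psi_{m,k}$ over $\Gamma'$, which are square-integrable, have the same matrix $M(k,l)$ as those over $\Gamma_0$. We have seen above that $S_{2m}(\Lambda)\ne0$ for every Fuchsian group $\Lambda$ when $m\ge44$. So the proof of Theorem~\ref{main}(1) for $\Gamma_0$ gives infinitely many linearly independent eigenfunctions on $\Gamma'\bs X$.

Finally, let $\Gamma\subset G$ be torsion-free and cocompact. For small $W$ and $\varphi\in W$, the group $\varphi(\Gamma)$ lies in $G$, acts properly discontinuously, and is a closed surface group. The proof of Corollary~\ref{range}(3) applies to it for every $m\ge1$.
\end{proof}

\end{document}
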